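# Short Proofs for the Intersection Type System of the λμ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bakel, Barbanera and de'Liguoro proved two main theorems about their intersection type system for the λμ-calculus: it describes Streicher and Reus's continuation model exactly, and a restriction of it types precisely the strongly normalising terms. We give short, self-contained proofs of both. For the first, we show that each typing rule is an equivalence in the model. For the second, we interpret all types, restricted or not, by strongly normalising terms and stacks, and construct typings in a syntax-directed subsystem. Neither proof needs a generation lemma, and the second also covers the renaming rule.

## Introduction

Parigot's λμ-calculus [15] adds to the λ-calculus a mechanism for naming and capturing the context of a term. Streicher and Reus [20] modelled it by domains satisfying $D\cong[C\to R]$ and $C\cong D\times C$. From these equations van Bakel, Barbanera and de'Liguoro [6] extracted an intersection type system, for which they established the following results.

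**Theorem A.** *The filters of types form a model isomorphic to the initial continuation model. Type assignment is sound for every continuation model and complete for the initial one. The denotation of a term or command is its set of types, and convertible terms have the same typings.*

**Theorem B.** *A term is typeable in the restricted system if and only if it is strongly normalising.*

Much of the effort in [6] goes into taking derivations apart. Since subsumption and intersection can be applied anywhere, the generation lemma produces indexed families of premises. These are then carried through the analysis of the filter model, the substitution lemmas and subject expansion. Later work avoids this by changing the type system [3, 4, 13]. Here we keep the system, and never invert one of its derivations.

For Theorem A we invert the rules in the model instead. A judgement is valid as soon as it holds in the least environment satisfying its assumptions. In that environment each syntax-directed rule is an equivalence, either by the definition of the semantics or by one use of continuity (Lem. 4.3). One direction gives soundness, and the other completeness.

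For Theorem B we prove a cycle of implications:
$$\text{SN without renaming}\ \Rightarrow\ \text{typeable in a syntax-directed subsystem}\ \Rightarrow\ \text{typeable}\ \Rightarrow\ \text{SN with renaming}.$$
The first needs one transformation of derivations (Lem. 5.9). The last is a reducibility argument with one expansion lemma (Lem. 5.3), which is possible because term substitution, structural substitution and renaming are treated as a single operation. Our reducibility sets validate the *unrestricted* pre-order. We can therefore dispense with the conservativity theorem of [6], and with any use of domains in this part.

No result of [6] is assumed. From the literature we use only basic domain theory, recalled in Sect. 2.

### Outline of this paper

Sect. 1 presents the calculus and Sect. 2 its models. Sect. 3 relates types to the elements of a model, and Sect. 4 completes the proof of Theorem A, which consists of Thms. 3.8, 4.4, 4.5 and 4.6. Theorem B is proved in Sect. 5, using only Sect. 1, Sect. 3.1 and the rules of Def. 4.1. Sect. 6 applies it to simple types, and Sect. 7 discusses earlier work.

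## 1. The λμ-calculus and its stacks

**Definition 1.1 (Syntax).** *Terms*, *commands* and *stacks* are given by
$$M,N ::= x\mid \lambda x.M\mid MN\mid \mu\alpha.c,\qquad c::=[\alpha]M,\qquad \pi::=\alpha\mid N\cdot\pi .$$
We use $T$ for a term or command, and $v$ for an *identifier*, that is, a variable $x$ or a name $\alpha$. Bound identifiers can be renamed and are always chosen fresh. Stacks serve only as a notation for commands:
$$M\star\alpha=[\alpha]M,\qquad M\star(N\cdot\pi)=(MN)\star\pi .$$

**Definition 1.2 (Substitution).** A *substitution* $s$ maps variables to terms and names to stacks, and fixes all but finitely many identifiers. It acts on terms, commands and stacks by
$$vs=s(v),\qquad ([\alpha]M)s=Ms\star s(\alpha),$$
and commutes with the other constructors. We write $[u/v]$ for the substitution that changes only $v$, and $s[v:=u]$ for an update of $s$.

Parigot's three operations are $[N/x]$, $[\beta/\alpha]$ and $[N\cdot\alpha/\alpha]$. The last is structural substitution: it turns each command $[\alpha]M$ into $[\alpha]MN$.

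By induction on $\pi$ we have $(M\star\pi)s=Ms\star\pi s$. By induction on $T$ it follows that $(Ts)s'$ is the instance of $T$ under $v\mapsto s(v)s'$. In particular, if $v$ is fresh for $s$ and $\alpha$ is not free in $N$, then
$$(Ts)[u/v]=T(s[v:=u]),\qquad c[N\cdot\alpha/\alpha][\pi/\alpha]=c[N\cdot\pi/\alpha].\tag{1}$$

**Definition 1.3 (Reduction [15]).** The relation $\to$ is the compatible closure of
$$\begin{aligned}
(\beta)\quad&(\lambda x.M)N\to M[N/x]\\
(\mu)\quad&(\mu\alpha.c)N\to\mu\alpha.c[N\cdot\alpha/\alpha]\\
(\mathit{ren})\quad&[\beta]\mu\alpha.c\to c[\beta/\alpha].
\end{aligned}$$
*Conversion* is the equivalence it generates. A stack is reduced by reducing one of its terms.

**Lemma 1.4.**

1. If $T\to T'$, then $Ts\to^+T's$.
2. If $u\to u'$, then $T[u/v]\to^*T[u'/v]$.

*Proof.* A step in $M$ or in $\pi$ is also a step in $M\star\pi$. This gives part 2 by induction on $T$, and reduces part 1 to the case where $T$ is the contracted redex. For $(\beta)$ and $(\mu)$, $Ts$ is a redex of the same kind, whose contractum is $T's$ by composition of substitutions.

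For $(\mathit{ren})$, note that $(\mu\alpha.c)\star\pi\to^+c[\pi/\alpha]$: apply $(\mu)$ once for each term of $\pi$, then $(\mathit{ren})$, and use (1). Hence
$$([\beta]\mu\alpha.c)s=(\mu\alpha.cs)\star s(\beta)\to^+(cs)[s(\beta)/\alpha]=(c[\beta/\alpha])s.\qquad\square$$

## 2. Continuation models

A *domain* is an ω-algebraic complete lattice. Recall that every element of a domain is the directed join of the compact elements below it, and that finite joins of compact elements are compact. Domains and Scott-continuous maps form a cartesian closed category [2]. We fix a domain $R$ of results.

**Definition 2.1 (Models and interpretation [6, 20]).** A *model* consists of domains $D$ and $C$ with order isomorphisms $D\cong[C\to R]$ and $C\cong D\times C$, which we treat as identities. We write $d\star k$ for $d(k)$ and $d\cdot k$ for a pair, and put $\mathrm{run}(d\cdot k)=d\star k$. An *environment* $e$ maps variables into $D$ and names into $C$. Terms denote elements of $D$, and commands elements of $C$:
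$$\begin{aligned}
[\![x]\!]e&=e(x)\\
[\![\lambda x.M]\!]e\star(d\cdot k)&=[\![M]\!]e[x:=d]\star k\\
[\![MN]\!]e\star k&=[\![M]\!]e\star([\![N]\!]e\cdot k)\\
[\![\mu\alpha.c]\!]e\star k&=\mathrm{run}([\![c]\!]e[\alpha:=k])\\
[\![\,[\alpha]M\,]\!]e&=[\![M]\!]e\cdot e(\alpha).
\end{aligned}$$

By cartesian closure, $[\![T]\!]e$ is well defined and continuous in $e$. It depends only on the values of $e$ at the free identifiers of $T$.

The *initial model* is the inverse limit of $C_0=\{\bot\}$, $D_n=[C_n\to R]$, $C_{n+1}=D_n\times C_n$. Let $p_n:C\to C$ be the projection onto $C_n$ followed by its embedding. We need only the following standard properties of this construction ([19]; [2, Ch. 7]). The $p_n$ are continuous and idempotent, they form an increasing chain, and
$$p_0(k)=\bot,\qquad p_{n+1}(d\cdot k)=(d\circ p_n)\cdot p_n(k),\qquad \textstyle\bigsqcup_n p_n=\mathrm{id}.\tag{2}$$

**Lemma 2.2.** In every model, convertible terms have the same denotation.

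*Proof.* Put $[\![M]\!]^\circ=[\![M]\!]$ and $[\![c]\!]^\circ e=\mathrm{run}([\![c]\!]e)$. Interpret stacks by $[\![\alpha]\!]e=e(\alpha)$ and $[\![N\cdot\pi]\!]e=[\![N]\!]e\cdot[\![\pi]\!]e$. Induction on $\pi$ gives $[\![M\star\pi]\!]^\circ e=[\![M]\!]e\star[\![\pi]\!]e$. Induction on $T$ then gives
$$[\![Ts]\!]^\circ e=[\![T]\!]^\circ e_s,\qquad\text{where } e_s(v)=[\![s(v)]\!]e .$$
The command case is the preceding equation, and the binder cases use $(e[v:=u])_s=e_s[v:=u]$ for fresh $v$.

Since $[\![\cdot]\!]^\circ$ is compositional, it suffices to compare the two sides of each rule. Applied to $k$, both sides of $(\beta)$ yield $[\![M]\!]e[x:=[\![N]\!]e]\star k$, and both sides of $(\mu)$ yield $[\![c]\!]^\circ e[\alpha:=[\![N]\!]e\cdot k]$. Both sides of $(\mathit{ren})$ yield $[\![c]\!]^\circ e[\alpha:=e(\beta)]$. $\square$

## 3. Types and filters

### 3.1. Type theories and their interpretation

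**Definition 3.1 (Types and pre-order [6]).** With $a,b$ ranging over the compact elements of $R$, the types of sorts $R$, $D$ and $C$ are respectively
$$\rho::=\psi_a\mid\omega\mid\rho\wedge\rho,\qquad \delta::=\rho\mid\kappa\to\rho\mid\omega\mid\delta\wedge\delta,\qquad \kappa::=\delta\times\kappa\mid\omega\mid\kappa\wedge\kappa .$$
We use $\sigma,\tau$ for types of any one sort. The constructor $\times$ associates to the right and binds more tightly than $\to$.

The relations $\le$, with induced equivalences $\sim$, are the least pre-orders on the three sorts such that:

- $\wedge$ is a meet and $\omega$ a top element;
- $\times$ is monotone, and $\to$ is antitone on the left and monotone on the right;
- inequalities of sort $R$ also hold in sort $D$;
- the following axioms hold:

$$\begin{array}{ll}
R:&\psi_\bot\sim\omega,\qquad\psi_{a\sqcup b}\sim\psi_a\wedge\psi_b\\
D:&\omega\le\omega\to\omega,\qquad\psi_a\sim\omega\to\psi_a,\qquad(\kappa\to\rho)\wedge(\kappa\to\rho')\le\kappa\to(\rho\wedge\rho')\\
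C:&\omega\le\omega\times\omega,\qquad(\delta\times\kappa)\wedge(\delta'\times\kappa')\le(\delta\wedge\delta')\times(\kappa\wedge\kappa').
\end{array}$$

We shall interpret types both in domains and in the syntax, so we give one definition for the two cases.

**Definition 3.2 (Frames).** A *frame* consists of sets $X_R,X_D,X_C$, a map $\star:X_D\times X_C\to X_R$, an injection $\cdot:X_D\times X_C\to X_C$, and sets $U_a\subseteq X_R$ with $U_\bot=X_R$ and $U_{a\sqcup b}=U_a\cap U_b$. A type $\sigma$ of sort $A$ denotes a set $\|\sigma\|\subseteq X_A$:
$$\begin{aligned}
\|\omega\|&=X_A,\qquad\qquad\|\sigma\wedge\tau\|=\|\sigma\|\cap\|\tau\|,\\
\|\kappa\to\rho\|&=\{d\in X_D\mid d\star k\in\|\rho\|\text{ for all }k\in\|\kappa\|\},\\
\|\delta\times\kappa\|&=\{k\in X_C\mid\text{if }k=d\cdot k'\text{, then }d\in\|\delta\|\text{ and }k'\in\|\kappa\|\}.
\end{aligned}$$
The constant $\psi_a$ denotes $U_a$ in sort $R$, and $\|\omega\to\psi_a\|$ in sort $D$.

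Notice that an element of $X_C$ which is not a pair belongs to every $\|\kappa\|$.

**Lemma 3.3.** In every frame, $\sigma\le\tau$ implies $\|\sigma\|\subseteq\|\tau\|$.

*Proof.* The operations interpreting $\times$ and $\to$ have the required variance. The first preserves finite intersections, including the empty one, in its two arguments jointly. The second preserves them in its right argument. Consequently $\rho$, read in sort $D$, denotes $\|\omega\to\rho\|$. Together with the conditions on the $U_a$, these facts verify every clause of Def. 3.1. $\square$

### 3.2. Types as points of a model

Every model is a frame, with $U_a=\{r\mid a\sqsubseteq r\}$. For compact $k\in C$ and $a\in R$, the *step function* $k\Rightarrow a$ sends the elements above $k$ to $a$, and all others to $\bot$. It is continuous, and it lies below $d$ exactly when $a\sqsubseteq d\star k$. It is therefore compact.

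**Definition 3.4 (Points).** The *point* $|\sigma|$ of a type is given by
$$|\omega|=\bot,\quad|\sigma\wedge\tau|=|\sigma|\sqcup|\tau|,\quad|\kappa\to\rho|=(|\kappa|\Rightarrow|\rho|),\quad|\delta\times\kappa|=|\delta|\cdot|\kappa|,$$
with $|\psi_a|=a$ in sort $R$ and $|\psi_a|=(\bot\Rightarrow a)$ in sort $D$.

By induction on $\sigma$, the point $|\sigma|$ is compact, and
$$u\in\|\sigma\|\iff|\sigma|\sqsubseteq u;\qquad\text{in particular,}\quad d\in\|\kappa\to\rho\|\iff d\star|\kappa|\in\|\rho\|.\tag{3}$$

**Lemma 3.5.** In every model, $\sigma\le\tau$ if and only if $|\tau|\sqsubseteq|\sigma|$.

*Proof.* From left to right, use Lem. 3.3 and (3). For the converse in sort $R$, observe that $\rho\sim\psi_{|\rho|}$, and that $b\sqsubseteq a$ implies $\psi_a\sim\psi_a\wedge\psi_b\le\psi_b$. For the other sorts we use induction on the number $n$ of occurrences of $\times$ in $\sigma$ and $\tau$ together. For each $n$ we treat sort $C$ first.

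*(Sort $C$)* If $n=0$, then $\tau\sim\omega$. Otherwise, the axioms of sort $C$ collect the conjuncts of each type into a single product, so that $\sigma\sim\delta\times\kappa$ and $\tau\sim\delta'\times\kappa'$. The four components together contain fewer than $n$ occurrences of $\times$. Since $|\delta'|\sqsubseteq|\delta|$ and $|\kappa'|\sqsubseteq|\kappa|$, induction gives $\delta\le\delta'$ and $\kappa\le\kappa'$.

*(Sort $D$)* Replacing conjuncts $\psi_a$ and $\omega$ by $\omega\to\psi_a$ and $\omega\to\omega$ turns any type into an intersection of arrows, without adding a $\times$. So we can assume that $\sigma=\bigwedge_{i\in I}(\kappa_i\to\rho_i)$ and $\tau=\kappa\to\rho$. Let $J=\{i\in I: |\kappa_i|\sqsubseteq|\kappa|\}$. By the case of sort $C$, we have $\kappa\le\kappa_i$ for $i\in J$. Also $|\rho|\sqsubseteq|\sigma|\star|\kappa|=\bigsqcup_{i\in J}|\rho_i|$, so $\bigwedge_{i\in J}\rho_i\le\rho$. Hence
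$$\sigma\ \le\ \textstyle\bigwedge_{i\in J}(\kappa\to\rho_i)\ \le\ \kappa\to\bigwedge_{i\in J}\rho_i\ \le\ \tau .$$
For empty $J$, the middle step is $\omega\le\omega\to\omega\le\kappa\to\omega$. $\square$

Initiality enters the proof of Theorem A only through the next lemma.

**Lemma 3.6 (Density).** In the initial model, every element of $R$, $D$ or $C$ is the directed join of the points below it.

*Proof.* Points are closed under finite joins, so the set in question is directed. Call an element *definable* if it is a join of points. All elements of $R$ are definable, and so are joins and pairs of definable elements. By (2), it suffices to show that every $p_n(k)$ and every $d\circ p_n$ is definable. We use induction on $n$. Since $p_0(k)=|\omega|$ and $p_{n+1}(d\cdot k)=(d\circ p_n)\cdot p_n(k)$, only one step needs proof: if all $p_n(k)$ are definable, then so is $f=d\circ p_n$.

Take any $k$ and any compact $a\sqsubseteq f(k)=f(p_n(k))$. By continuity there is a point $|\kappa|\sqsubseteq p_n(k)\sqsubseteq k$ with $a\sqsubseteq f(|\kappa|)$. Then $|\kappa\to\psi_a|$ lies below $f$ and takes the value $a$ at $k$. So $f$ is the join of the points below it. $\square$

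**Definition 3.7 (Filters).** A *filter* is a set of types of one sort that contains $\omega$, is upward closed, and is closed under $\wedge$. For filters $f$ of sort $D$ and $g$ of sort $C$, put
$$f\star g=\{\rho\mid\kappa\to\rho\in f\text{ for some }\kappa\in g\},\qquad f\cdot g=\{\kappa'\mid\delta\times\kappa\le\kappa'\text{ for some }\delta\in f,\ \kappa\in g\}.$$

**Theorem 3.8 (Filter model).** In each sort, $\Phi(u)=\{\sigma\mid u\in\|\sigma\|\}$ is an order isomorphism from the initial model onto the filters ordered by inclusion. It preserves $\star$ and $\cdot$.

*Proof.* By Lem. 3.3, $\Phi(u)$ is a filter. Put $\Psi(f)=\bigsqcup_{\sigma\in f}|\sigma|$. Both maps are monotone, and $\Psi\Phi=\mathrm{id}$ by Lem. 3.6. Clearly $f\subseteq\Phi\Psi(f)$. Conversely, if $|\tau|\sqsubseteq\Psi(f)$, then $|\tau|\sqsubseteq|\sigma|$ for some $\sigma\in f$ by compactness, so $\tau\in f$ by Lem. 3.5.

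By Lem. 3.6 and continuity, $d\star k\in\|\rho\|$ holds exactly when $d\star|\kappa|\in\|\rho\|$ for some $\kappa\in\Phi(k)$. By (3), this says that $\Phi$ preserves $\star$. It preserves $\cdot$ because every type of sort $C$ is equivalent to a product. $\square$

Thus the filters form a model. Def. 2.1 uses only $\star$ and $\cdot$, so the denotation of $T$ in the filter environment $\Phi\circ e$ is $\Phi([\![T]\!]e)$.

## 4. The type assignment system

### 4.1. Rules and validity

A *context* $E$ gives each variable a type of sort $D$ and each name a type of sort $C$. All but finitely many of these types are $\omega$; we call $v$ *declared* if $E(v)$ is not $\omega$. For undeclared $v$, we write $E,v{:}\sigma$ for $E[v:=\sigma]$. Our judgement $E\vdash T:\sigma$ is written $\Gamma\vdash T:\sigma\mid\Delta$ in [6], where $\Gamma$ and $\Delta$ list the declared variables and names.

**Definition 4.1 (Type assignment [6]).**
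$$(\mathit{Ax})\ \frac{}{E\vdash x:E(x)}\qquad(\mathit{Abs})\ \frac{E,x{:}\delta\vdash M:\kappa\to\rho}{E\vdash\lambda x.M:\delta\times\kappa\to\rho}\qquad(\mathit{App})\ \frac{E\vdash M:\delta\times\kappa\to\rho\quad E\vdash N:\delta}{E\vdash MN:\kappa\to\rho}$$

$$(\mathit{Cmd})\ \frac{E\vdash M:\delta}{E\vdash[\alpha]M:\delta\times E(\alpha)}\qquad(\mathit{Mu})\ \frac{E,\alpha{:}\kappa\vdash c:(\kappa'\to\rho)\times\kappa'}{E\vdash\mu\alpha.c:\kappa\to\rho}$$

$$(\wedge)\ \frac{E\vdash T:\sigma\quad E\vdash T:\tau}{E\vdash T:\sigma\wedge\tau}\qquad(\omega)\ \frac{}{E\vdash T:\omega}\qquad(\le)\ \frac{E\vdash T:\sigma\quad\sigma\le\tau}{E\vdash T:\tau}$$

**Definition 4.2 (Validity).** In a given model, $e\models E$ means that $e(v)\in\|E(v)\|$ for all $v$. We write $E\models T:\sigma$ if $[\![T]\!]e\in\|\sigma\|$ whenever $e\models E$.

By (3), the environment $|E|:v\mapsto|E(v)|$ is the least one satisfying $E$. Since $[\![T]\!]$ is monotone,
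$$E\models T:\sigma\iff[\![T]\!]|E|\in\|\sigma\|.\tag{4}$$

### 4.2. Soundness and completeness

**Lemma 4.3 (The rules as equivalences).** The following hold in the initial model, and from right to left in every model.

1. $E\models x:\delta\iff E(x)\le\delta$.
2. $E\models[\alpha]M:\delta\times\kappa\iff E\models M:\delta$ and $E(\alpha)\le\kappa$.
3. $E\models\lambda x.M:\delta\times\kappa\to\rho\iff E,x{:}\delta\models M:\kappa\to\rho$.
4. $E\models MN:\kappa\to\rho\iff E\models M:\delta\times\kappa\to\rho$ and $E\models N:\delta$ for some $\delta$.
5. $E\models\mu\alpha.c:\kappa\to\rho\iff E,\alpha{:}\kappa\models c:(\kappa'\to\rho)\times\kappa'$ for some $\kappa'$.

*Proof.* Rewrite both sides by (4) and (3). Parts 1 and 2 are then instances of Lem. 3.5. In part 3, both sides say that $[\![M]\!]|E,x{:}\delta|\star|\kappa|\in\|\rho\|$. Parts 4 and 5 both take the form
$$f(u)\in\|\rho\|\iff f(|\sigma|)\in\|\rho\|\text{ for some }\sigma\text{ with }|\sigma|\sqsubseteq u,$$
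with $f$ continuous. In part 4, $u=[\![N]\!]|E|$ and $f(d)=[\![M]\!]|E|\star(d\cdot|\kappa|)$. In part 5, $f$ and $u$ are the two components of $[\![c]\!]|E,\alpha{:}\kappa|$. From right to left, this is monotonicity of $f$. From left to right, it follows from Lem. 3.6 and the compactness of $|\rho|$. $\square$

**Theorem 4.4 (Soundness and completeness).** If $E\vdash T:\sigma$, then $E\models T:\sigma$ in every model. If $E\models T:\sigma$ in the initial model, then $E\vdash T:\sigma$.

*Proof.* The first five rules preserve validity by Lem. 4.3, read from right to left. The other three do so by Def. 3.2 and Lem. 3.3.

For completeness we use induction on $T$. Every type of sort $C$ is equivalent to a product. Every type of sort $D$ is therefore equivalent to an intersection of types $\delta\times\kappa\to\rho$. By $(\wedge)$ and $(\le)$, it suffices to consider $\sigma=\delta\times\kappa$ for commands and $\sigma=\delta\times\kappa\to\rho$ for terms. Now apply the relevant part of Lem. 4.3 from left to right, the induction hypothesis, and the corresponding rule. In parts 1 and 2, finish with $(\le)$. $\square$

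**Theorem 4.5 (Denotations are sets of types).** In the initial model,
$$\Phi([\![T]\!]e)=\{\sigma\mid E\vdash T:\sigma\text{ for some }E\text{ with }e\models E\}.$$

*Proof.* By Lem. 3.6, $e$ is the directed join of the environments $|E|$ with $e\models E$. As $[\![T]\!]$ is continuous and $|\sigma|$ is compact, $[\![T]\!]e\in\|\sigma\|$ holds exactly when $[\![T]\!]|E|\in\|\sigma\|$ for one such $E$. Apply (4) and Thm. 4.4. $\square$

### 4.3. Invariance under conversion

**Theorem 4.6.** If $M$ and $N$ are convertible and $E\vdash M:\delta$, then $E\vdash N:\delta$.

*Proof.* By Thm. 4.4 and Lem. 2.2. $\square$

**Remark 4.7.** Initiality is the standing assumption of [6, Sect. 4], although the completeness statement there does not repeat it. It cannot be dropped. Take $R=\{\bot,\top\}$ and $W=\lambda x.xx$. The denotation $w$ of $W$ satisfies $w\star(d\cdot k)=d\star(d\cdot k)$.

In the initial model, $w\star\bot=\bot$, and (2) gives $w\star p_{n+1}(w\cdot k)\sqsubseteq w\star p_n(w\cdot k)$. So $WW$ denotes $\bot$, and $WW:\omega\to\psi_\top$ is not derivable.

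Now, in the manner of Park [17], start the inverse limit from $C_0=R$, embedded in $[C_0\to R]\times C_0$ by $\top\mapsto(\mathrm{id},\bot)$. The image $k_0$ of $\top$ in the limit satisfies $k_0=(k_0\Rightarrow\top)\cdot\bot$. Then $w\star k_0=\top$, so $k_0\sqsubseteq w\cdot k$ for all $k$. Hence $WW:\omega\to\psi_\top$ is valid in this model.

## 5. Characterising strong normalisation

### 5.1. The restricted system

Fix a constant $\psi=\psi_a$ with $a\ne\bot$; for instance, take $R=\{\bot,\top\}$ and $a=\top$.

**Definition 5.1 (Restricted type assignment [6]).** The *restricted types* are
$$\delta::=\kappa\to\psi\mid\delta\wedge\delta,\qquad\kappa::=\omega\mid\delta\times\kappa\mid\kappa\wedge\kappa .$$
A context is restricted if its declared identifiers have restricted types. We write $E\vdash_r T:\sigma$ if this judgement has a derivation without rule $(\omega)$ in which all contexts and assigned types are restricted.

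Let $\le_r$ be the part of $\le$ that can be derived using only restricted types. In [6] the two pre-orders are shown, by means of the model, to agree on restricted types. We do not need this fact. We allow $\le$ when proving normalisation and use only $\le_r$ when constructing typings, so the result holds with either relation in rule $(\le)$.

### 5.2. Typeable terms are strongly normalising

Let $\mathit{SN}$ be the set of terms, commands and stacks that have no infinite reduction, with $(\mathit{ren})$ included. Reduction is finitely branching, so each $T\in\mathit{SN}$ has a longest reduction, of length $\ell(T)$. For stacks in $\mathit{SN}$, put $\ell(\alpha)=0$ and $\ell(N\cdot\pi)=1+\ell(N)+\ell(\pi)$.

**Definition 5.2 (Head steps).**
$$(\lambda x.M)\star(N\cdot\pi)\ \triangleright\ M[N/x]\star\pi,\qquad\qquad(\mu\alpha.c)\star\pi\ \triangleright\ c[\pi/\alpha].$$

**Lemma 5.3 (Head expansion).** Let $H$ be a λ- or μ-abstraction. If $H\star\pi\triangleright c'$ and $\pi,c'\in\mathit{SN}$, then $H\star\pi\in\mathit{SN}$.

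*Proof.* By lexicographic induction on $(\ell(c'),\ell(\pi))$, we show that every one-step reduct of $H\star\pi$ is in $\mathit{SN}$. There are four kinds of step.

- *A step inside $H$.* The reduct is $H'\star\pi\triangleright c''$, where $c'\to^+c''$ by Lem. 1.4(1).
- *A step inside $\pi$.* The reduct is $H\star\pi'\triangleright c''$, where $\ell(\pi')<\ell(\pi)$, and $c'\to^*c''$ by Lem. 1.4(2).
- *A $(\mu)$-step at the head*, with $H=\mu\alpha.c$ and $\pi=N\cdot\pi'$. By (1), the reduct is $(\mu\alpha.c[N\cdot\alpha/\alpha])\star\pi'\triangleright c'$, and $\ell(\pi')<\ell(\pi)$.
- *A $(\beta)$- or $(\mathit{ren})$-step at the head.* The reduct is $c'$ itself.

The induction hypothesis applies in the first three cases. $\square$

**Definition 5.4 (The syntactic frame).** Let $X_D$ be the set of terms in $\mathit{SN}$, $X_C$ the set of stacks in $\mathit{SN}$, and $X_R$ the set of all commands, with $\star$ and $\cdot$ as in Def. 1.1. Let $U_\bot=X_R$, and for $b\neq\bot$ let $U_b$ be the set of commands in $\mathit{SN}$.

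From now on $\|\sigma\|$ refers to this frame. A name is not a pair, so it lies in every $\|\kappa\|$. A variable $x$ lies in every $\|\delta\|$, because $x\star\pi\in\mathit{SN}$ for all $\pi\in\mathit{SN}$. Finally, for an arbitrary term $M$,
$$M\in\|\kappa\to\psi\|\iff M\star\pi\in\mathit{SN}\text{ for all }\pi\in\|\kappa\|.\tag{5}$$
Indeed, taking a name for $\pi$ shows that the right-hand side forces $M\in\mathit{SN}$.

For a substitution $s$, write $s\models E$ if $s(v)\in\|E(v)\|$ for all $v$.

**Lemma 5.5 (Adequacy).** Let $s\models E$. If $E\vdash_r M:\delta$, then $Ms\in\|\delta\|$. If $E\vdash_r[\alpha]M:\kappa$, then $Ms\cdot s(\alpha)\in\|\kappa\|$.

*Proof.* By induction on the derivation. Rules $(\mathit{Ax})$, $(\mathit{Cmd})$ and $(\wedge)$ are immediate, and $(\le)$ is Lem. 3.3. In the other rules $\rho=\psi$, and we check the right-hand side of (5).

*(App)* Let $\pi\in\|\kappa\|$. By induction, $Ms\in\|\delta\times\kappa\to\psi\|$ and $Ns\cdot\pi\in\|\delta\times\kappa\|$. Hence $(MN)s\star\pi=Ms\star(Ns\cdot\pi)\in\mathit{SN}$.

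*(Abs)* Let $\pi\in\|\delta\times\kappa\|$. Suppose first that $\pi$ is a name $\beta$. Since $x$ is fresh, $s(x)=x$, so $s\models E,x{:}\delta$. By induction $Ms\in\mathit{SN}$, and hence $[\beta]\lambda x.Ms\in\mathit{SN}$. Otherwise $\pi=N\cdot\pi'$ with $N\in\|\delta\|$ and $\pi'\in\|\kappa\|$. Induction with $s[x:=N]$ gives $(Ms)[N/x]\star\pi'\in\mathit{SN}$. By Lem. 5.3, $(\lambda x.Ms)\star\pi\in\mathit{SN}$.

*(Mu)* Let $c=[\beta]M$, $\pi\in\|\kappa\|$ and $s'=s[\alpha:=\pi]$. By induction, $Ms'\in\|\kappa'\to\psi\|$ and $s'(\beta)\in\|\kappa'\|$. Hence $(cs)[\pi/\alpha]=Ms'\star s'(\beta)\in\mathit{SN}$. By Lem. 5.3, $(\mu\alpha.cs)\star\pi\in\mathit{SN}$. $\square$

**Theorem 5.6.** If $E\vdash_r M:\delta$, then $M\in\mathit{SN}$.

*Proof.* The identity substitution satisfies $E$, so $M\in\|\delta\|\subseteq\mathit{SN}$. $\square$

### 5.3. Typing the strongly normalising terms

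We now only have to produce some derivation, so we are free to use fewer rules.

**Definition 5.7 (Strict derivations).** The relation $E\Vdash M:\delta$, on restricted contexts and types, is generated by $(\mathit{Abs})$, $(\mathit{App})$, $(\wedge)$ and
$$(\mathit{Ax}')\ \frac{\delta\le_r\kappa\to\psi}{E,x{:}\delta\Vdash x:\kappa\to\psi}\qquad\quad(\mathit{Mu}')\ \frac{E,\alpha{:}\kappa\Vdash M:\kappa'\to\psi\qquad(E,\alpha{:}\kappa)(\beta)\le_r\kappa'}{E\Vdash\mu\alpha.[\beta]M:\kappa\to\psi}$$
where $\beta$ may be $\alpha$.

Rule $(\mathit{Ax}')$ is $(\mathit{Ax})$ followed by $(\le)$. Rule $(\mathit{Mu}')$ is $(\mathit{Cmd})$ followed by $(\le)$ and $(\mathit{Mu})$. So $\Vdash$ is contained in $\vdash_r$.

In a strict derivation, an intersection can only be concluded by $(\wedge)$, and an arrow only by the rule for the outermost constructor of the subject. In particular, every strictly typeable term has an arrow type.

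**Lemma 5.8.** If $E\Vdash M:\delta$, and $E'$ is a restricted context with $E'(v)\le_r E(v)$ for all $v$ free in $M$, then $E'\Vdash M:\delta$.

*Proof.* The context $E$ is consulted only at free identifiers of $M$, in the side conditions of $(\mathit{Ax}')$ and $(\mathit{Mu}')$. These conditions persist by transitivity. $\square$

Finitely many strict typings can therefore be given a common context: declare each identifier with the intersection of the types declared for it.

**Lemma 5.9 (Redex expansion).** Let $PN$ be a $(\beta)$- or $(\mu)$-redex with contractum $Q$, and let $E\Vdash N:\delta_0$. If $E\Vdash QL_1\cdots L_n:\kappa\to\psi$, then $E\Vdash PNL_1\cdots L_n:\kappa\to\psi$.

*Proof.* The derivation ends with $n$ instances of $(\mathit{App})$ below an arrow typing of $Q$. These can be reused, so we may assume $n=0$.

The contraction has inserted zero or more copies of $N$ into $Q$. Let $\delta$ be the intersection of $\delta_0$ and all the types that the derivation assigns to these copies. No free identifier of a copy is captured in $Q$, so by Lem. 5.8 each of these is a type of $N$ in $E$. Thus $E\Vdash N:\delta$ by $(\wedge)$. By $(\mathit{App})$, it remains to derive $E\Vdash P:\delta\times\kappa\to\psi$.

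*(β)* Here $P=\lambda x.M$ and $Q=M[N/x]$. Add $x{:}\delta$ to the contexts of the derivation, and put $x$ back in place of each copy of $N$. A subderivation giving an arrow type to a copy is replaced by $(\mathit{Ax}')$, whose side condition holds by the choice of $\delta$. The remaining inferences stay valid. We obtain $E,x{:}\delta\Vdash M:\kappa\to\psi$, and apply $(\mathit{Abs})$.

*(μ)* Here $P=\mu\alpha.c$ and $Q=\mu\alpha.c[N\cdot\alpha/\alpha]$. The last rule is $(\mathit{Mu}')$, and it gives $\alpha$ the type $\kappa$. Change this type to $\delta\times\kappa$ throughout, and erase the copies of $N$. This affects the instances of $(\mathit{Mu}')$ whose command is named $\alpha$, possibly including the last one.

Each such command is $[\alpha]MN$, with $N$ a copy. The side condition of its rule is $\kappa\le_r\kappa'$, and the premise $MN:\kappa'\to\psi$ comes by $(\mathit{App})$ from
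$$M:\delta'\times\kappa'\to\psi\qquad\text{and}\qquad N:\delta'.$$
Delete this $(\mathit{App})$ and keep its left premise. The side condition becomes $\delta\times\kappa\le_r\delta'\times\kappa'$, which holds by the choice of $\delta$. The result is a derivation of $E\Vdash\mu\alpha.c:\delta\times\kappa\to\psi$. $\square$

**Theorem 5.10 (Characterisation).** For a term $M$, the following are equivalent.

1. $M$ is typeable in the restricted system.
2. $M$ is strongly normalising for $(\beta)$, $(\mu)$ and $(\mathit{ren})$.
3. $M$ is strongly normalising for $(\beta)$ and $(\mu)$.

*Proof.* Thm. 5.6 gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Assuming 3, we show that $M$ is strictly typeable. The induction is on the length of the longest $\beta\mu$-reduction of $M$, and then on its size. The hypothesis thus covers all $\beta\mu$-reducts and all proper subterms of $M$. There are four cases.

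- $M=xN_1\cdots N_n$ with $n\ge0$. By induction, each $N_i$ has a type $\delta_i$. By $(\mathit{Ax}')$, $x$ has type $\delta_1\times\cdots\times\delta_n\times\omega\to\psi$ in some context. Pass to a common context and apply $(\mathit{App})$ $n$ times.
- $M=\lambda x.N$. By induction, $E\Vdash N:\kappa\to\psi$. By Lem. 5.8 we can assume that $x$ is declared in $E$. Apply $(\mathit{Abs})$.
- $M=\mu\alpha.[\beta]N$. By induction, $E\Vdash N:\kappa'\to\psi$. By Lem. 5.8 we can replace $E(\beta)$ by $E(\beta)\wedge\kappa'$. Apply $(\mathit{Mu}')$.
- $M=PNL_1\cdots L_n$, where $PN$ is a redex with contractum $Q$. By induction, $N$ and $QL_1\cdots L_n$ have arrow types. Pass to a common context and apply Lem. 5.9. $\square$

## 6. Parigot's simple types

Parigot's propositional system assigns formulas $A::=\varphi\mid A\to B$ to identifiers and terms. It has the three rules of the simply typed λ-calculus and the following one: if $M:B$ under assumptions that include $\alpha{:}A$ and $\beta{:}B$, then $\mu\alpha.[\beta]M:A$, discharging $\alpha$.

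**Corollary 6.1.** Every term typeable in Parigot's propositional system is in $\mathit{SN}$.

*Proof.* We use the translation of [6], with $\omega$ at the atoms:
$$\varphi^C=\omega,\qquad(A\to B)^C=A^D\times B^C,\qquad A^D=A^C\to\psi .$$
Translate the formulas of variables and terms by $(\cdot)^D$, and those of names by $(\cdot)^C$. The four rules become instances of $(\mathit{Ax}')$, $(\mathit{Abs})$, $(\mathit{App})$ and $(\mathit{Mu}')$. Apply Thm. 5.6. $\square$

## 7. Related work

The type systems, the two theorems and the translation of simple types are due to van Bakel, Barbanera and de'Liguoro [5, 6]. Filter models originate in [8], and the reading of types as compact points in [9] and [1].

Lemmas 3.5 and 3.6 reprove the correspondence between types and compact points of [6], with the usual calculation on step functions. Deducing Thm. 4.6 from the semantics also follows [6]. That paper builds the correspondence through ranked languages and the finite stages of the limit. It then computes denotations in the filter model and matches them with derivations by a generation lemma. We define points directly in the model, and Lem. 4.3 replaces both the computation and the generation lemma.

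Sect. 5.2 uses Tait's method [21] with stacks, as do [16] and [5, 6], in the orthogonality style of Krivine [14]. Stacks ending in a name, and their substitution for names, are familiar from [10, 12, 20]. Admitting names alongside pairs in a product type resembles the symmetric candidates of [7]. Its purpose here is to validate $\omega\le\omega\times\omega$ and to let the identity substitution satisfy every context. Lem. 5.3 is a λμ version of the fundamental lemma of perpetuality (see [18]). The corresponding closure properties are stated without proof in [6], where renaming is set aside with the remark that it does not change the set of strongly normalising terms. Thm. 5.10 proves that remark.

The closest later work is van Bakel's strict system [3, 4]. The rules of Def. 5.7 are essentially its rules without empty intersections. There, normalisation of terms is obtained by first defining a reduction on derivations and proving that it terminates. We use strict derivations only to construct typings, so we need neither subject reduction nor derivation reduction for them. The induction on reduction length and size in Thm. 5.10 is standard (see [11, 18]). It replaces the separate treatments of normal forms and of leftmost-outermost reduction in [6].

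Kesner and Vial [13] characterise strong normalisation for $(\beta)$ and $(\mu)$ with non-idempotent intersection and union types. Their weighted measure on derivations avoids reducibility and bounds the length of reductions, which our argument does not do. That measure relies on non-idempotence, so it does not apply to the system considered here. The short arithmetical proof of David and Nour [11] concerns simple types.

## Conclusions

Both main theorems of [6] can be proved without analysing arbitrary derivations of its type system. Completeness follows from the invertibility of the rules in the initial model. The characterisation of strong normalisation follows from one expansion lemma for commands and one for strict derivations. The individual techniques are known. The saving comes from this arrangement of them, and from a notion of frame that makes the full pre-order sound for domains and for strongly normalising terms at once.
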